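\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Minimal polynomials on several intervals]{Sharp uniform asymptotics of minimal polynomials on several intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peherstorfer obtained uniform asymptotics of weighted minimal polynomials on several intervals for weights in $C^{1+\alpha}$ and a restricted set of degrees. We show that the Dini condition is the exact requirement on the modulus of continuity, and give an error bound of sharp order in the H\"older classes. For merely continuous weights the asymptotics can fail, even if the Szeg\H{o} function is continuous. For the remaining degrees the formula conjectured by Peherstorfer is false near the endpoints. We prove a corrected formula which holds uniformly for all degrees.
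\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the union of $l\ge1$ disjoint intervals $E_k=[a_{2k-1},a_{2k}]$, numbered from left to right, and let $W\in C(E)$ be positive. Exactly one monic polynomial $p$ of degree $n$ minimizes $\|p/W\|$, where $\|\cdot\|$ is the maximum norm on $E$. Dividing it by the minimum gives the normalized minimal polynomial $M_n(x)=M_n(x;W)$, so that $\|M_n/W\|=1$. For $E=[-1,1]$ and $W\equiv1$ we have $M_n(\cos u)=\cos nu$. We ask how much of this identity survives in general, uniformly on $E$.

Away from $E$ much is known. Widom \cite{Wid} found the asymptotics of the minimum deviation. His conjecture on the polynomials off $E$ was proved for $W\equiv1$ by Christiansen, Simon and Zinchenko \cite{CSZ}, and extended to a class of sets with infinitely many gaps in \cite{CSYZ}. For recent bounds in the weighted case see \cite{CSZw,AZ}.

On $E$ itself, Kro\'o and Peherstorfer \cite{KP} obtained uniform asymptotics for $l=1$ and $W\in C^{2+\alpha}$. (Kro\'o returned to the case $l=1$ in \cite{Kr}. We could not consult that note, and claim no priority for the bare convergence for H\"older weights on one interval.) Peherstorfer \cite{Peh} treated several intervals and $W\in C^{1+\alpha}$, along degrees for which certain points $c_{j,n}$ in the gaps stay away from $E$. He conjectured that the points may be allowed to approach $E$. Recently Buchecker and Eichinger \cite{BE} showed that for $W\equiv1$ the rescaled polynomials at an endpoint of a gap can have a whole family of limit functions.

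We fix some notation. Let $g(z,t)$ and $\omega(z,\cdot)$ be the Green's function and harmonic measure of $\Omega=\overline\C\setminus E$, and $g(z)=g(z,\infty)$. In the upper half-plane let $\phi(z,t)$, $t\in\overline\R\setminus E$, be the analytic function of modulus $e^{g(z,t)}$ which is positive on $(a_{2l},\infty)$; we use it for $t=\infty$ and for $t$ in the gaps. If $t$ is an endpoint, put $\phi(z,t)\equiv1$ and $\omega(t,\cdot)=\delta_t$. For $f\in C(E)$ let $S_f$ be the analytic function in the upper half-plane with real part $\int f\,d\omega(z,\cdot)$ which is real on $(a_{2l},\infty)$. The Szeg\H{o} function of $W$ is $\mathcal W=\exp S_{\log W}$. The boundary values on $\R$ of $\Im S_f$, $\arg\phi(\cdot,\infty)$ and $-\arg\phi(\cdot,t)$ are $\gamma_f(x)$ (defined a.e.),
\[
\theta(x)=\pi\omega(\infty,E\cap(x,\infty)),\qquad
\beta(x,t)=\pi\mathbf 1_{x<t}-\pi\omega(t,E\cap(x,\infty)).
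\]
On the $k$-th gap, $\theta$ and $\gamma_f$ have constant values $\theta_k$ and $\gamma_{f,k}$.

\begin{notation}
Parametrize the $j$-th gap by $2t=a_{2j}+a_{2j+1}-(a_{2j+1}-a_{2j})\cos s$, $0\le s\le\pi$. Identifying its endpoints turns it into the circle $\R/\pi\Z$, whose metric is denoted by $\dist$. Put $\nu_k(t)=\omega(t,E_{k+1}\cup\dots\cup E_l)$. There is exactly one point $c_{j,n}$ on each of these circles such that
\begin{equation}\label{cond}
\sum_{j=1}^{l-1}\nu_k(c_{j,n})\equiv\frac{n\theta_k+\gamma_{\log W,k}}{\pi}\pmod 1,\qquad k=1,\dots,l-1
\end{equation}
(Lemma \ref{inv}). This is Widom's condition. It says that
\[
\psi_n(z)=\phi(z,\infty)^n\,\mathcal W(z)\Big/\prod_{j=1}^{l-1}\phi(z,c_{j,n})
\]
is real on the gaps, hence single-valued in $\Omega$. Its boundary values on $E$ are $\psi_n^\pm=We^{\pm i\chi_n}$, where $\chi_n=n\theta+\gamma_{\log W}+\sum_j\beta(\cdot,c_{j,n})$. Finally put
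\begin{gather*}
g_n=\min_j g(c_{j,n}),\qquad d(x)=\min_i|x-a_i|^{1/2},\\
\eps_n=\min_{\deg p\le n/2}\|W-p\|,\qquad \eta_n=\eps_n\log n+\sum_{N>n}\frac{\eps_N}{N}.
\end{gather*}
\end{notation}

The representation proved in \cite{Peh} is $2M_n=\psi_n^++\psi_n^-+o(1)$, that is,
\begin{equation}\label{F}
M_n/W=\cos\chi_n+o(1)\quad\text{uniformly on }E,
\end{equation}
for $W\in C^{1+\alpha}(E)$ and along sets $\M$ of degrees with $\inf_{n\in\M}g_n>0$. We call such sets $\M$ \emph{regular}. For $l=1$ every infinite set is regular.

\begin{thm}\label{T1}
Let $W\in C(E)$ be positive.

a) If $\sum\eps_N/N<\infty$, then $\gamma_{\log W}$ is continuous on $E$, and for all $n\ge n_0$ and $x\in E$
\begin{equation}\label{main}
\Big|\frac{M_n(x)}{W(x)}-\cos\chi_n(x)\Big|\le C\Big(\eta_n+\frac{\eps_n+n^{-1}e^{-\kappa ng_n}}{d(x)+g_n}\Big).
\end{equation}
Here $C$, $\kappa>0$ and $n_0$ depend only on $E$, $\min W$ and $\max W$. For $l=1$ the last fraction is omitted.

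b) If $\eps_n\log n\to0$ and $\gamma_{\log W}$ is continuous, then \eqref{main} holds with $\eta_n$ replaced by a sequence tending to zero.

c) Without any further assumption, $M_n/W-\cos\chi_n\to0$ in $L^p(\omega(\infty,\cdot))$ for every $p<\infty$, and uniformly on compact subsets of $\Omega$
\[
\frac{2M_n(z)}{\phi(z,\infty)^n}=\frac{\mathcal W(z)}{\prod_j\phi(z,c_{j,n})}+O(\eps_n+n^{-2}).
\]
\end{thm}

Below, $\varpi\not\equiv0$ is a modulus of continuity, and $H^\varpi$ is the class of positive weights whose modulus of continuity is $O(\varpi)$. Jackson's theorem, applied to an extension of $W$ to $[a_1,a_{2l}]$, gives the following.

\begin{cor}\label{C1}
Along a regular set the error in \eqref{F} is
\[
O\Big(\varpi(1/n)\log n+\int_0^{1/n}\varpi(t)\,\frac{dt}t\Big)\quad\text{for }W\in H^\varpi,
\]
and $O(n^{-r-\alpha}\log n)$ for $W\in C^{r+\alpha}(E)$, $r=0,1,\dots$, $0<\alpha\le1$. In particular \eqref{F} holds there for every Dini continuous weight.
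\end{cor}

The hypotheses and the logarithm are both needed.

\begin{thm}\label{T2}
a) If $W\in C(E)$ is positive and $\gamma_{\log W}$ is not a.e.\ equal to a continuous function, then $\inf_n\|M_n/W-\cos\chi_n\|_{L^\infty(E)}>0$. If $\int_0^1\varpi(t)\,dt/t=\infty$, then $H^\varpi$ contains such a weight which admits a regular set.

b) For every $E$ and $\varpi$ there are a weight $W\in H^\varpi$ with continuous $\gamma_{\log W}$ and a regular set $\M$ such that
\[
\|M_n/W-\cos\chi_n\|\ge\tfrac1{10}\min\{1,\varpi(1/n)\log n\},\qquad n\in\M.
\]
If $\varpi(1/n)\log n\not\to0$, then $\M$ can be chosen so that the right-hand side stays away from zero.
\end{thm}

Thus, along regular sets, \eqref{F} holds for all $W\in H^\varpi$ if and only if $\varpi$ satisfies the Dini condition. It holds for all $W\in H^\varpi$ with continuous $\gamma_{\log W}$ if and only if $\varpi(1/n)\log n\to0$. For a single weight with $\eps_n\log n\to0$ it is equivalent to the continuity of $\gamma_{\log W}$. In the class Lip\,$\alpha$ the exact order of the error is $n^{-\alpha}\log n$.

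To treat all degrees, the phase has to be corrected. For $\lambda,\tau\ge0$ put $\vartheta_\lambda(\tau)=\sqrt{\tau^2+4\lambda}$ if $\lambda\le\pi^2/4$, and otherwise
\[
\vartheta_\lambda(\tau)=\pi+\int_0^\tau\frac{v^2+4\mathsf K(\mathsf K-\mathsf E)}{\sqrt{(v^2+4k^2\mathsf K^2)(v^2+4\mathsf K^2)}}\,dv,
\qquad\lambda=\mathsf K\big(2\mathsf E-(1-k^2)\mathsf K\big).
\]
Here $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $k\in(0,1)$, and the last equation determines $k$. Let $c$ lie in the $j$-th gap, and let $a$ be an endpoint nearest to $c$. For $x$ in the interval of $E$ containing $a$ define
\begin{gather*}
\beta_n(x,c)=\beta(x,c)\pm\big(\vartheta_\lambda(\tau)-\tau-2\arctan(\lambda/\tau)\big),\\
\lambda=ng(c),\qquad\tau=n|\theta(x)-\theta(a)|,
\end{gather*}
with the upper sign if $a=a_{2j}$. On the other intervals, and if $c=a$, put $\beta_n=\beta$.

\begin{thm}\label{T3}
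Suppose that $\eps_n\log n\to0$ and $\gamma_{\log W}$ is continuous; for instance, let $W$ be Dini continuous. Then there are points $\hat c_{j,n}$ with $\dist(\hat c_{j,n},c_{j,n})=O(\eps_n+n^{-2})$ such that, as $n\to\infty$ through all integers,
\[
\frac{M_n(x)}{W(x)}=\cos\Big(n\theta(x)+\gamma_{\log W}(x)+\sum_{j=1}^{l-1}\beta_n(x,\hat c_{j,n})\Big)+o(1)
\]
uniformly on $E$. If $n\eps_n\to0$, in particular if $W\in C^1(E)$, one may take $\hat c_{j,n}=c_{j,n}$.
\end{thm}

\begin{cor}\label{C2}
Let $n\eps_n\to0$. Then \eqref{F} holds along $\M$ if and only if, for every $j$ and every $L$, only finitely many $n\in\M$ satisfy $0<ng(c_{j,n})\le L$. In particular, for $l=2$ and $W\equiv1$, \eqref{F} holds along all integers if and only if $\omega(\infty,E_1)$ is rational.
\end{cor}

\begin{remark}\label{R}
This settles the conjecture of \cite{Peh}, in which $\phi(z,c_{j,n})$ is replaced by $1$ when $c_{j,n}$ tends to an endpoint. By Theorem \ref{T1} it is true on compact subsets of $\Omega$ and of the interior of $E$. Uniformly on $E$ it is false, already for $l=2$ and $W\equiv1$; see the end of Section 5.

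The discovery of nontrivial limit functions at the endpoints, for $W\equiv1$, belongs to \cite{BE}, and Theorem \ref{T3} is a weighted and global counterpart of that work. We prove no rate in Theorem \ref{T3}, and unless $n\eps_n\to0$ we locate the points $\hat c_{j,n}$ only up to $O(\eps_n+n^{-2})$.
\end{remark}

The proof in \cite{Peh} passes from polynomial weights to $W$ by means of a strong unicity constant, which costs a factor $n$. We keep the true polynomial $M_n(\cdot;W)$, and study the set where $|M_n|\le|\rho|$ for a polynomial $\rho$ slightly below $W$. For $W=\rho$ this is the device of \cite{CSZ,CSZw}. In our situation the set misses about $n$ small pieces of $E$. In the spirit of the gap estimates of Marchenko and Ostrovskii \cite{MO}, we show that each piece has angular length $O(\sqrt{\eps_n}/n)$ and carries a potential of height $O(\sqrt{\eps_n})$. The two square roots multiply, and only a factor $\log n$ is lost.

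\section{Comparison with a polynomial weight}

The constants in $\lesssim$, $\asymp$ and $O$ depend only on $E$, $\min W$ and $\max W$, unless we say otherwise. Near $E_k$ we use the variable $w=u+iy$ given by $2z=a_{2k-1}+a_{2k}+(a_{2k}-a_{2k-1})\cos w$. Functions on $E_k$ thus become even $2\pi$-periodic functions of $u$. Fix $y_0>0$ so small that the ellipses $|y|\le2y_0$ are disjoint.

A harmonic function which vanishes on $E_k$ continues to an odd harmonic function of $y$. Hence $g(z)\asymp|y|$ for $|y|\le y_0$, and $\theta$ is smooth in $u\in[0,\pi]$ with $\theta_u\ne0$. On the gaps, $g$ and $\nu_k$ are smooth in $s\in[0,\pi]$ and $g\asymp\sin s$. Also $d(x)\asymp|\sin u|$.

Near an endpoint $a$ of a gap, $\zeta_a(z)=\log(\phi(z,\infty)/\phi(a,\infty))$ is a local coordinate with $\Re\zeta_a=g$, and $z$ is an even analytic function of it. We have $\zeta_a=g$ on the gap and $|\zeta_a|=|\theta-\theta(a)|$ on $E$. We write $\|f\|_1=\sum_k\int_0^\pi|f|\,du$ and
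\[
\tilde f(u)=\frac1{2\pi}\int_0^\pi\big(f(u-v)-f(u+v)\big)\cot\frac v2\,dv.
\]

\begin{lemma}\label{loc}
a) For $f\in C(E)$ we have $\gamma_f=\pm\tilde f+r$ on each $E_k$, where $|r|+|r_u|\lesssim\|f\|_1$. Also $|\gamma_{f,k}|\lesssim\|f\|_1$.

b) Let $a\in E_k$ be an endpoint of the $j$-th gap, and let $t$ be a point of this open gap near $a$. Then, for $z$ near $a$ and for $x\in E$,
\begin{align*}
g(z,t)&=\log\Big|\frac{\zeta_a(z)+g(t)}{\zeta_a(z)-g(t)}\Big|+O(g(z)g(t)),\\
\beta(x,t)&=\pm2\cdot\mathbf 1_{E_k}(x)\arctan\frac{g(t)}{|\theta(x)-\theta(a)|}+O(g(t)),
\end{align*}
with the upper sign if $a=a_{2j}$. For all $t$ in the open gaps, $|\partial_s\beta(x,t)|\lesssim1/(d(x)+g(t))$.

c) Let $t$ lie in a gap. If $|z-t|\gtrsim1$, then $g(z,t)\lesssim g(z)$. If $t'$ lies in the same gap, then $g(t,t')\le C+\log(1+g(t)/|s-s'|)$. If $0<u<\pi$ and $0<y\le\min(y_0,4\sin u)$, then $g(z,t)\lesssim y/(\sin u+g(t))$.
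\end{lemma}

\begin{proof}
a) Compare the solutions of the Dirichlet problems for $\Omega$ and for $\overline\C\setminus E_k$ with data $f$. Their difference vanishes on $E_k$ and is $O(\|f\|_1)$ on $y=2y_0$. By reflection, its derivatives are $O(\|f\|_1)$ for $|y|\le y_0$. The additive constants are bounded by integrating $S_f'$ along paths at a fixed distance from $E$.

b) Subtract from $g(z,t)$ the Green's function of the half-plane $\Re\zeta_a>0$. Near $a$ the difference is bounded, harmonic in each variable, and zero when either variable lies on $E$. By reflection it is smooth, and odd in the real parts of both coordinates. In the same way $g(z,t)$ is smooth up to $E$, in the variables $w$ and $s$, as long as $z$ and $t$ stay apart.

The density of $\omega(t,\cdot)$ is a normal derivative of $g(\cdot,t)$. It is therefore the Poisson kernel of the half-plane on $E_k$, plus a smooth density which vanishes for $t=a$. Integration gives the formula for $\beta$, with a remainder whose $s$-derivative is bounded. The bound for $\partial_s\beta$ follows.

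c) These bounds follow from b) and its proof. For the last one, let $z$ and $t$ be near $a$, and put $\zeta=\zeta_a(z)$, $\sigma=g(t)$. Then $\zeta$ lies in a sector away from the real axis, so $|\zeta-\sigma|\gtrsim|\zeta|+\sigma$. Now use $\log|(\zeta+\sigma)/(\zeta-\sigma)|\le2\sigma\Re\zeta/|\zeta-\sigma|^2$.
\end{proof}

The next lemma is a quantitative form of the real Jacobi inversion theorem.

\begin{lemma}\label{inv}
The map $(c_j)_j\mapsto(\sum_j\nu_k(c_j))_k$ is a bi-Lipschitz homeomorphism of the product of the $l-1$ circles onto $(\R/\Z)^{l-1}$.
\end{lemma}

\begin{proof}
It is classical that $\nu_k'(t)=q_k(t)/\sqrt{\prod_i(t-a_i)}$, where the $q_k$ form a basis of the polynomials of degree at most $l-2$. So the Jacobian determinant in $s_1,\dots,s_{l-1}$ is a Vandermonde determinant times nonvanishing factors. On $[0,\pi]^{l-1}$ it has constant sign and stays away from zero.

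Continue each column $\pi$-periodically and integrate. This gives a Lipschitz map $\mathcal A$ of $\R^{l-1}$ with $\mathcal A(s+\pi e_j)=\mathcal A(s)+e_j$. We have $\mathcal A(s)-\mathcal A(s')=T(s-s')$, where the $j$-th column of $T$ is the average of the $j$-th Jacobian column between $s_j'$ and $s_j$. By multilinearity $|\det T|\gtrsim1$. Thus $\mathcal A$ is bi-Lipschitz, hence onto by invariance of domain, and it descends to the tori.
\end{proof}

Now fix a large $n$ and suppose that $\eps=\eps_n$ is small. Let $\rho=\rho_n$ be the best approximation to $W$ of degree at most $n/2$, diminished by $\eps$. Then $0\le W-\rho\le2\eps$ and $\rho\asymp1$ on $E$. Put $P=M_n$ and $R=P/\rho$. On $E$ we have $|R|\le1+C\eps$, and by Bernstein's inequality
\begin{equation}\label{bern}
|R_u|\lesssim n,\qquad|R_{uu}|\lesssim n^2.
\end{equation}

By the alternation theorem there are points $x_0<\dots<x_n$ in $E$ with $(-1)^{n-i}R(x_i)\ge1$. So for $-1<p<1$ the polynomial $P-p\rho$ has exactly one zero $\xi_i(p)$ in each interval $(x_{i-1},x_i)$, and no other zeros. Let $F_i\subset[x_{i-1},x_i]$ be the closed interval (possibly a point) swept out by $\xi_i$. Put
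\[
F=\bigcup_iF_i,\qquad\mu=\frac1\pi\int_0^\pi\sum_{i=1}^n\delta_{\xi_i(\cos v)}\,dv.
\]
Let $Y=P+\sqrt{P^2-\rho^2}$, with the branch for which $|Y|\ge|\rho|$. It is analytic and nonzero in $\C\setminus F$, and $2P=Y+\rho^2/Y$. Moreover
\[
\log\frac{|Y(z)|}2=\frac1\pi\int_0^\pi\log|P(z)-\rho(z)\cos v|\,dv=\int\log|z-t|\,d\mu(t)+\text{const}.
\]
The function $G=\log|Y/\rho|$ is nonnegative, superharmonic off $F$, and zero on $F$ wherever $\rho\ne0$. On $E$ it equals $\operatorname{arccosh}\max(1,|R|)\lesssim\sqrt\eps$.

Since all $x_i$ lie in $E$, the $j$-th open gap meets at most one $F_i$. Let $I_j$ be the intersection of this $F_i$ with the closed gap, or $I_j=\{a_{2j}\}$ if there is none. If the open gap has $\mu$-mass less than one, then $I_j$ contains an endpoint of the gap. Placing the missing mass there, we turn the restriction of $\mu$ to the open gap into a probability measure $\mu_j$ on $I_j$. The added mass is harmless, because $g(z,t)$ and $\beta(x,t)$ vanish when $t$ is an endpoint.

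Integrate the identity $\log|z-t|=g(z)-g(z,t)+\int\log|x-t|\,d\omega(z,x)$ against $\mu$. This gives
\begin{equation}\label{riesz}
\log|Y(z)|=ng(z)+\int_E(\log\rho+G)\,d\omega(z,\cdot)-\sum_j\int g(z,t)\,d\mu_j(t).
\end{equation}
Put $\chi(x)=\arg Y(x+i0)=\pi\mu((x,\infty))$. Taking conjugate functions in the upper half-plane, we get
\begin{equation}\label{phase}
\chi(x)=n\theta(x)+\gamma_{\log\rho}(x)+\gamma_G(x)+\sum_j\int\beta(x,t)\,d\mu_j(t)
\end{equation}
for $x$ in the interior of $E$, and for $x$ in the open gaps outside $F$. On $E$ we have $R=\cosh(G+i\chi)=\cosh G\cos\chi$, so
\begin{equation}\label{cos}
M_n/W=\cos\chi+O(\eps).
\end{equation}
Finally, $\log|\rho(z)|\le\frac n2g(z)+\int\log\rho\,d\omega(z,\cdot)$ by the maximum principle. Together with \eqref{riesz} and $G\ge0$ this yields
\begin{equation}\label{low}
G(z)\ge\frac n2g(z)-\sum_j\int g(z,t)\,d\mu_j(t).
\end{equation}

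Let $\hat c_j=\hat c_{j,n}$ be the barycentre of $\mu_j$, and $\ell_j$ the length of $I_j$, both with respect to $s\in[0,\pi]$. Put $\hat\lambda_j=ng(\hat c_j)$ and $\hat\lambda=\min_j\hat\lambda_j$, with $\hat\lambda=\infty$ if $l=1$.

\begin{lemma}\label{short}
There is $\kappa>0$ such that $\ell_j\lesssim n^{-1}e^{-\kappa\hat\lambda_j}$.
\end{lemma}

\begin{proof}
Let $\ell_j>0$ and $b=\max_{I_j}g$. Since $g\asymp\sin s$, we have $\ell_j\lesssim b$, and $g\gtrsim b$ on the middle third of $I_j$. Average \eqref{low} over this middle third, where $G=0$ a.e. Lemma \ref{loc} c) gives $cnb\le C+\log(1+b/\ell_j)$. Hence $\ell_j\lesssim be^{-cnb}\lesssim n^{-1}e^{-cnb/2}$, and $nb\ge\hat\lambda_j$.
\end{proof}

For a constant $\Lambda$ let $E^*=\{x\in E:n|\sin u|+\hat\lambda<\Lambda\}$. This set is empty if $\hat\lambda\ge\Lambda$, and in any case its $u$-measure is $O(1/n)$.

\begin{lemma}\label{key}
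For a suitable $\Lambda$, and every $u$-interval $U$ of length $1/n$,
\[
\int_{U\setminus E^*}G\,du\lesssim\eps/n.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{short}, $ng(t)\ge\hat\lambda-C$ on every $I_j$. So \eqref{low} and Lemma \ref{loc} c) show, for $\Lambda$ large enough, that
\begin{equation}\label{cone}
G(z)\gtrsim ny\qquad\text{if }n\sin u+\hat\lambda\ge\Lambda,\quad0<y\le\min(y_0,4\sin u).
\end{equation}
Let $[u_0-r,u_0+r]\subset(0,\pi)$, $r\le y_0$, be an interval outside $E^*$ on which $G>0$. The nonreal points of the disc $|w-u_0|\le r$ correspond to nonreal $z$, and $F$ is real. Hence $G$ is superharmonic in this disc. On the arc $|\arg(w-u_0)-\pi/2|\le\pi/6$ of its boundary \eqref{cone} applies, and elsewhere $G\ge0$. The mean value inequality gives $\sqrt\eps\gtrsim G(u_0)\gtrsim nr$.

Thus the components of $\{G>0\}\setminus E^*$ in $(0,\pi)$ have length $O(\sqrt\eps/n)$. Between two components of $\{G>0\}$ in $E_k$ lies a whole interval $F_i$, on which $R$ runs through $[-1,1]$. By \eqref{bern}, only $O(1)$ components meet $U$. Since $G\lesssim\sqrt\eps$, the lemma follows.
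\end{proof}

In particular,
\begin{equation}\label{L1}
\|G\|_1\lesssim\eps+\mathbf 1_{\hat\lambda<\Lambda}\sqrt\eps/n\lesssim\eps+n^{-2}e^{-\kappa\hat\lambda}.
\end{equation}

\begin{thm}\label{core}
For $x$ in the interior of $E$,
\begin{equation}\label{est}
\Big|\frac{M_n}{W}-\cos\Big(n\theta+\gamma_{\log\rho}+\sum_j\int\beta(\cdot,t)\,d\mu_j(t)\Big)\Big|\lesssim\eps\log n+\frac{\mathbf 1_{\hat\lambda<\Lambda}\,\eps^{1/3}}{1+nd(x)}.
\end{equation}
Furthermore, for every $j$,
\begin{equation}\label{shift}
\dist(\hat c_j,c_{j,n})\lesssim\eps+n^{-2}e^{-\kappa\hat\lambda}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{phase} and \eqref{cos} we must estimate $\cos\chi-\cos(\chi-\gamma_G)$, and we may assume $\eps>0$. Put $N(u)=\int_0^{1/n}|G(u+v)-G(u-v)|\,dv/v$. Cut the rest of the conjugate integral into pieces of length $1/n$. Lemmas \ref{loc} a) and \ref{key}, with $G\lesssim\sqrt\eps$ on $E^*$, give
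\begin{equation}\label{far}
|\gamma_G|\lesssim N+\eps\log n+\frac{\mathbf 1_{\hat\lambda<\Lambda}\sqrt\eps}{1+nd(x)}.
\end{equation}

The functions $1+C\eps\pm R$ are nonnegative, with second derivative $O(n^2)$. Therefore $R_u^2\lesssim n^2(1+C\eps-|R|)$. This has two consequences. First, $(1+C\eps-|R|)^{1/2}$ has Lipschitz constant $O(n)$. Second, $|R_u|\lesssim n\sqrt\eps$ where $G>0$, so $G^2$ has Lipschitz constant $O(n\sqrt\eps)$, and
\[
|G(u)-G(u')|\lesssim\eps^{1/4}(n|u-u'|)^{1/2}.
\]
Hence the range $v\le\sqrt\eps/n$ contributes $O(\sqrt\eps)$ to $N$. Using $G\lesssim\sqrt\eps$ on the remaining range, we always have $N\lesssim\sqrt\eps\log(1/\eps)\lesssim\eps^{1/3}$. This proves \eqref{est} if $[u-1/n,u+1/n]$ meets $E^*$, for then $\hat\lambda<\Lambda$ and $nd(x)\lesssim1$.

Suppose that this interval misses $E^*$. Then Lemma \ref{key} gives
\[
N\lesssim\sqrt\eps+\frac n{\sqrt\eps}\cdot\frac\eps n\lesssim\sqrt\eps.
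\]
Put $S=|\sin\chi(x)|$. If $S\ge C'\sqrt\eps$ with $C'$ large, then $G(u)=0$ and $1-|R(u)|\ge S^2/2$. By the first consequence above, $G$ vanishes within distance $cS/n$ of $u$, so $N\lesssim(n/S)(\eps/n)=\eps/S$. In either case $SN+N^2\lesssim\eps$. Since
\[
|\cos\chi-\cos(\chi-\gamma_G)|\le\min\{2,\ S|\gamma_G|+\gamma_G^2/2\},
\]
\eqref{est} follows from \eqref{far}.

By Lemma \ref{short} the $k$-th open gap contains a point outside $F$. There $\chi\in\pi\Z$, and each $I_j$ lies on one side of the point. So \eqref{phase} reads
\[
\sum_j\int\nu_k\,d\mu_j\equiv\frac{n\theta_k+\gamma_{\log\rho,k}+\gamma_{G,k}}\pi\pmod1.
\]
By Taylor's formula, $\int\nu_k\,d\mu_j=\nu_k(\hat c_j)+O(\ell_j^2)$. Compare with \eqref{cond}, using Lemma \ref{loc} a) and \eqref{L1}. Lemma \ref{inv} then gives \eqref{shift}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{lemma}\label{tail}
We have $\|\gamma_{\log W}-\gamma_{\log\rho_n}\|\lesssim\eta_n$. Under the assumptions of Theorem \ref{T1} b), this norm tends to zero.
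\end{lemma}

\begin{proof}
Put $f=\log(W/\rho_n)$. Since $\|f\|\lesssim\eps_n$, it suffices by Lemma \ref{loc} a) to consider the part $v\le1/n$ of the integral for $\tilde f$. The rest is $O(\eps_n\log n)$.

By Bernstein's inequality, $\log(\rho_{2N}/\rho_N)$ has $u$-derivative $O(N\eps_N)$. For $2^{-k-1}<nv\le2^{-k}$, telescoping up to $\rho_{2^kn}$ gives
\[
|f(u+v)-f(u-v)|\lesssim\eps_{2^kn}+\sum_{0\le i<k}2^{i-k}\eps_{2^in}.
\]
Summing over $k\ge0$, we get the bound $C\sum_k\eps_{2^kn}\lesssim\eta_n$.

If a function and its conjugate are both continuous, then the truncated conjugate integrals converge uniformly \cite[Ch.~III]{Zyg}. So in case b) the part $v\le1/n$ for $\log W$ is $o(1)$ uniformly. For $\log\rho_n$ it is $O(\|\partial_u\rho_n\|/n)$. This is $o(1)$, because $\|\partial_u\rho_n\|\le\|\partial_u\rho_N\|+Cn\eps_N$ for every $N\le n$.
\end{proof}

\begin{proof}[Proof of a) and b)]
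If $\sum\eps_N/N<\infty$, then $\eta_n\to0$, so $\gamma_{\log W}$ is continuous by Lemma \ref{tail}. We may assume that $\eps$ is small, since otherwise \eqref{main} is trivial. By continuity we may take $x$ in the interior of $E$. For $l=1$, \eqref{est} and Lemma \ref{tail} finish the proof.

For $l\ge2$ put $e_n=\eps+n^{-1}e^{-\kappa ng_n/2}$. We claim that
\begin{equation}\label{en}
n^{-1}e^{-\kappa\hat\lambda}\lesssim e_n.
\end{equation}
This is clear if $\hat\lambda\ge ng_n/2$ or $ng_n\le1$. Otherwise \eqref{shift} gives $1/n\le g_n\lesssim\eps+n^{-2}$, so $1/n\lesssim\eps$, and \eqref{en} holds again.

By \eqref{en}, \eqref{shift} and Lemma \ref{short}, $\dist(t,c_{j,n})\lesssim e_n$ for all $t\in I_j$. The function $\beta(x,\cdot)$ is bounded, and continuous on the circle. Hence
\begin{equation}\label{beta}
|\beta(x,t)-\beta(x,c_{j,n})|\lesssim\frac{e_n}{d(x)+g_n},\qquad t\in I_j.
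\end{equation}
Indeed, if the right-hand side is small, then $d(x)+g\gtrsim d(x)+g_n$ on the shorter arc from $t$ to $c_{j,n}$, and Lemma \ref{loc} b) applies.

If $\hat\lambda<\Lambda$, then $1/n\lesssim e_n$ and $g_n\lesssim e_n$. So the last term of \eqref{est} is also $O(e_n/(d(x)+g_n))$. Now \eqref{est}, \eqref{beta} and Lemma \ref{tail} give a) and b), with $\kappa/2$ in place of $\kappa$.
\end{proof}

\begin{proof}[Proof of c)]
Both $G$ and $\log(W/\rho)$ tend to zero uniformly on $E$. By the theorem of M.~Riesz, $\gamma_G$ and $\gamma_{\log(W/\rho)}$ tend to zero in $L^p(du)$. The differences in \eqref{beta} are bounded, and tend to zero in the interior of $E$. So the first assertion follows from \eqref{phase} and \eqref{cos}.

For the second, fix $l$ level curves of $g$ which separate the given compact set from $E$. The constants may now depend on these curves. There are only $l-1$ intervals $I_j$, and their lengths tend to zero. So for each large $n$ one of the curves stays at a distance $\gtrsim1$ from all of them. On the upper half of this curve, by \eqref{riesz},
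\[
\frac{Y(z)}{\phi(z,\infty)^n}=\exp\Big(S_{\log\rho}(z)+S_G(z)-\sum_j\int\log\phi(z,t)\,d\mu_j(t)\Big).
\]
Here $S_{\log\rho}=S_{\log W}+O(\eps)$, and $S_G=O(\eps+n^{-2})$ by \eqref{L1}. The integrals equal $\log\phi(z,\hat c_j)+O(n^{-2})$. By \eqref{shift} we may replace $\hat c_j$ by $c_{j,n}$ at the cost $O(\eps+n^{-2})$. Also $|2P-Y|=|\rho^2/Y|\lesssim1$ on the curve, because $|\rho|\lesssim e^{ng/2}$.

So $|2M_n-\psi_n|e^{-ng}\lesssim\eps+n^{-2}$ on the curve, the lower half being symmetric. This function is subharmonic in $\Omega$, and the maximum principle completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $b_j$ be the midpoints of the gaps, and $V_0(x)=\prod_j|x-b_j|$. The Szeg\H{o} function of $V_0$ is $\prod_j\big((z-b_j)\phi(z,b_j)/\phi(z,\infty)\big)$. So for this weight $c_{j,n}=b_j$ whenever all $(n-l+1)\theta_k/\pi$ are integers. Let $\M_0$ be the set of $n$ for which these numbers lie within $\delta_0$ of integers. By Lemma \ref{inv} we can fix $\delta_0>0$ so that $c_{j,n}$ lies in the middle half of its gap whenever $n\in\M_0$ and $\|\log(W/V_0)\|<\delta_0$. As a set of return times of a rotation of a torus, $\M_0$ is infinite and has bounded gaps.

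\begin{proof}[Proof of a)]
By Lemma \ref{loc} a), $\gamma=\gamma_{\log W}$ has vanishing mean oscillation in $u$, as does the conjugate of any continuous function \cite[Ch.~VI]{Gar}. By assumption there are a point $u_0$ and a number $\ell\in(0,\pi]$ such that the essential oscillation of $\gamma$ is at least $\ell$ in every neighbourhood $U$ of $u_0$.

The averages of $\gamma$ over subintervals of $U$ take every value between its essential infimum and its essential supremum on $U$. Since the mean oscillation is small, each such value is within $o(1)$ of the essential range of $\gamma$ on $U$, as $U$ shrinks. The other terms of $\chi_n$ are continuous on $E$. Hence $\cos\chi_n$ has essential oscillation at least $1-\cos(\ell/2)$ at $u_0$, for every $n$, whereas $M_n/W$ is continuous.

If the Dini integral diverges, take $W=V_0\exp\big(\delta\varpi((x-x_*)_+)\big)$, with $x_*$ interior to $E$ and $\delta>0$ small. Then $\gamma$ is unbounded near $x_*$, and $\M_0$ is regular.
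\end{proof}

\begin{proof}[Proof of b)]
We use the fact that raising a weight between the alternation points does not change $M_n$.

Let $V\in C^\infty(E)$ with $\|\log(V/V_0)\|<\delta_0$. Let $J=[u_0,u_1]$ lie in a fixed compact part of the interior of $E_1$. Constants in $O_V$ may depend on $V$, $J$ and $\varpi$. For large $n\in\M_0$ put
\[
\delta=\min\{\varpi(1/n),1/\log n\},
\]
and note that $1/n=O_V(\delta)$. Choose a smooth $f$ with support in $J$ such that $-\delta\le f\le0$, $f=-\delta$ except within $n^{-1/2}$ of the ends of $J$, and $f^{(i)}=O(\delta n^{i/2})$ for $i=1,2$.

The weight $V_1=Ve^f$ has second derivative $O_V(n\delta)$, so $\eps_N(V_1)=O_V(n\delta/N^2)$. Let $\chi^1$ be the phase $\chi_n$ belonging to $V_1$. By Theorem \ref{T1} a),
\[
r:=M_n(\cdot;V_1)/V_1=\cos\chi^1+O_V(\delta n^{-1/2}).
\]
Define
\[
h=f\cdot(2r^2-1)=f+2|f|(1-r^2),\qquad V_2=Ve^h.
\]
Then $V_2\ge V_1$, with equality at the alternation points. By the alternation theorem, $M_n(\cdot;V_2)=M_n(\cdot;V_1)$. The function $h$ is smooth and supported in $J$. For large $n$, Bernstein's inequality gives
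\begin{equation}\label{h}
\|h\|\le\delta,\qquad\|h_u\|\le Cn\delta,
\end{equation}
with $C$ independent of $V$ and $J$.

Next we show that
\begin{equation}\label{gh}
\|\gamma_h\|=O_V(\delta).
\end{equation}
The conjugate of $f'$ is $O(\delta\sqrt n\log n)$. So near $J$ we have $\chi^1=n\theta+q$ with $q_u=O_V(\sqrt n)$. Since $h=f\cos2\chi^1+O_V(\delta n^{-1/2})$, integration by parts gives
\[
\int_u^{u+v}h=O_V\big(\delta/n+|v|\delta n^{-1/2}\big).
\]
In the integral for $\tilde h$, the part $v\le1/n$ is $O(\delta)$ by \eqref{h}. The part $v>1/n$ is $O_V(\delta)$ by the last estimate and one more integration by parts. This proves \eqref{gh}.

There is a point $u=u_0+O_V(1/n)$ at which $\cos\chi^1=0$. At this point $M_n(\cdot;V_2)/V_2=O_V(\delta)$, and
\[
|\gamma_f|=\frac\delta\pi\int_{n^{-1/2}}^1\frac{dv}v+O_V(\delta)=\frac{\delta\log n}{2\pi}+O_V(\delta).
\]
By Lemma \ref{inv} the points $c_{j,n}$ for $V_1$ and for $V_2$ differ by $O(\delta)$. Hence the phase $\chi^2$ belonging to $V_2$ equals $\chi^1-\gamma_f+O_V(\delta)$. As $\delta\log n\le1$, we obtain for large $n\in\M_0$
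\begin{equation}\label{lb}
\big\|M_n(\cdot;V_2)/V_2-\cos\chi^2\big\|\ge\tfrac18\,\delta\log n=\tfrac18\min\{1,\varpi(1/n)\log n\}.
\end{equation}

Now start from $V=V_0$ and repeat this step, with disjoint intervals $J_1,J_2,\dots$ and degrees $n_1<n_2<\dots$ in $\M_0$. We obtain functions $h_i$, and put $W=V_0\exp\sum h_i$. For fixed $n$, both $M_n$ and $c_{j,n}$ depend continuously on the weight. By \eqref{h} and \eqref{gh} we can therefore choose the $n_i$ so sparse that:
\begin{itemize}
\item $\sum\|h_i\|<\delta_0$, so that $\M=\{n_i\}$ is regular for $W$;
\item $\sum\|\gamma_{h_i}\|<\infty$, so that $\gamma_{\log W}$ is continuous;
\item \eqref{lb} persists for $W$ and every $n_i$, with $\frac1{10}$ in place of $\frac18$.
\end{itemize}
By \eqref{h}, the modulus of continuity of $h_i$ is at most $C\varpi(1/n_i)\min(1,n_it)\le2C\varpi(t)$. The supports are disjoint, so $W\in H^\varpi$. The last assertion holds because $\M_0$ has bounded gaps and $\varpi(1/n)\le2\varpi(1/(2n))$.
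\end{proof}

\section{Proof of Theorem \ref{T3}}

For a measure $m$ on $[0,\infty)$ put
\[
h_m(\zeta)=\Re\zeta-\int\log\Big|\frac{\zeta+\sigma}{\zeta-\sigma}\Big|\,dm(\sigma),\qquad\Re\zeta\ge0.
\]
Call $m$ \emph{admissible} if $m=0$, or if it has the following properties. It has no atoms and is carried by an interval $[A,B]$, $0\le A<B$. Off this interval, $h_m$ coincides with a continuous function vanishing on $[A,B]$. The mass of $m$ is at most one, and equals one if $A>0$.

\begin{lemma}\label{model}
For each $\lambda\ge0$ there is exactly one admissible measure $m_\lambda$ with $\int\sigma\,dm_\lambda=\lambda$, and
\begin{equation}\label{theta}
\vartheta_\lambda(\tau)-\tau=2\int\arctan(\sigma/\tau)\,dm_\lambda(\sigma).
\end{equation}
This function depends continuously on $\lambda$, uniformly in $\tau$. Its difference from $2\arctan(\lambda/\tau)$ tends to zero uniformly in $\tau$ as $\lambda\to\infty$, and uniformly in $\lambda$ as $\tau\to\infty$.
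\end{lemma}

\begin{proof}
By the maximum principle, $A$ and $B$ determine $h_m$. Namely $h_m=\Re\Theta$, where
\[
\Theta'(\zeta)=\frac{\zeta^2-D}{\sqrt{(\zeta^2-A^2)(\zeta^2-B^2)}},\qquad\int_0^A\Theta'\,d\zeta=0,
\]
and $D=0$ if $A=0$. Thus $dm=|\Theta'|\,d\sigma/\pi$ on $[A,B]$. The expansion at infinity shows that the first moment $\lambda$ of $m$ satisfies $2\lambda=(A^2+B^2)/2-D$.

If $A=0$, the mass is $B/\pi$ and $\lambda=B^2/4$, which covers $0<\lambda\le\pi^2/4$. If $A=kB>0$, then $D=B^2(1-\mathsf E/\mathsf K)$, and by Legendre's relation the mass is $B/(2\mathsf K)$. So $B=2\mathsf K$ and $\lambda=\mathsf K(2\mathsf E-(1-k^2)\mathsf K)$. The second factor has derivative $(\mathsf E-(1-k^2)\mathsf K)/k>0$. Hence $\lambda$ increases from $\pi^2/4$ to $\infty$.

Taking $\Im\Theta$ on the imaginary axis gives \eqref{theta}. The functions \eqref{theta} are continuous and monotone on $[0,\infty]$, and pointwise continuous in $\lambda$, so the continuity is uniform. As $\lambda\to\infty$, $m_\lambda$ is a probability measure on $[A,B]$ with $A/B\to1$. This gives the first limit. The second follows from it, since both functions are at most $2\lambda/\tau$.
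\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We take the points $\hat c_{j,n}$ of Section 2, which satisfy \eqref{shift}. In view of \eqref{est} and Lemma \ref{tail}, both assertions follow from this claim. If $n\dist(c_n',\hat c_{j,n})\to0$, then
\begin{equation}\label{claim}
\int\beta(x,t)\,d\mu_j(t)-\beta_n(x,c_n')\to0\quad\text{uniformly in the interior of }E.
\end{equation}
We may pass to subsequences. If $\hat\lambda_j\to\infty$, then \eqref{claim} follows from Lemmas \ref{loc} b), \ref{short} and \ref{model}. So let $\hat\lambda_j\to\lambda<\infty$, and let $\hat c_j$ tend to the endpoint $a$.

We use the coordinate $\zeta=n\zeta_a(z)$. In it, $I_j$ becomes an interval $[A_n,B_n]$, which stays bounded by Lemma \ref{short}. Let $m^{(n)}$ be the image of the restriction of $\mu$ to the open gap. We may assume that $A_n\to A$, $B_n\to B$, and $m^{(n)}\to m$ weakly. The first moment of $m$ is $\lambda$, since $\int g\,d\mu_j=g(\hat c_j)+O(n^{-2})$.

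For $N\le n$, the Bernstein--Walsh inequality gives $|\rho_n-\rho_N|\lesssim\eps_Ne^{ng}$. Hence $\rho_n\to W(a)$ locally uniformly in $\zeta$. The integral over $E$ in \eqref{riesz} tends to $\log W(a)$. So by \eqref{riesz} and Lemma \ref{loc} b), c),
\[
G=h_{m^{(n)}}(\zeta)+o(1)
\]
locally uniformly for $\Re\zeta\ge0$. In particular $|R|\le e^G$ is locally bounded. The functions $R$ are even and analytic in $\zeta$, so a subsequence converges locally uniformly to an entire function. Then $G=\log|R+\sqrt{R^2-1}|$ converges locally uniformly to a continuous function. This limit equals $h_m$ off $[A,B]$, and if $m\ne0$ it vanishes on $[A,B]$.

On $[A_n,B_n]$ we have $dm^{(n)}=|d\arccos R|/\pi$ whenever $m^{(n)}\neq0$. By equicontinuity of $R$, the measure $m$ has no atoms. If $A>0$, then for large $n$ the open gap contains a whole interval $F_i$, and $m$ has mass one. Thus $m$ is admissible, and $m=m_\lambda$.

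By Lemma \ref{loc} b), the integral in \eqref{claim} equals $\pm2\int\arctan(\sigma/\tau)\,dm^{(n)}+o(1)$ on the interval containing $a$, and is $o(1)$ on the other intervals. The functions $2\int\arctan(\sigma/\tau)\,dm^{(n)}$ are monotone in $\tau\in[0,\infty]$. They converge pointwise to the continuous function $\vartheta_\lambda(\tau)-\tau$, hence uniformly.

Finally $ng(c_n')\to\lambda$. If $\lambda>0$, then $c_n'\to a$, and $\beta_n(x,c_n')$ has the same asymptotics by Lemmas \ref{loc} b) and \ref{model}. If $\lambda=0$, both terms of \eqref{claim} tend to zero uniformly, whichever endpoint $c_n'$ is close to.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2} and Remark \ref{R}]
The correction $\beta_n-\beta$ vanishes for $\lambda=0$ and tends to zero as $\lambda\to\infty$. So the condition is sufficient.

Conversely, let $0<ng(c_{j,n})\to\lambda<\infty$ and $c_{j,n}\to a$ along a subsequence. By Lemma \ref{model}, the corrections from the other gaps are $o(1)$ near $a$. If $\lambda=0$, take $x=a$. There $\chi_n\in\pi\Z$ by \eqref{cond}, and the correction tends to $\mp\pi$. If $\lambda>0$, take $x$ with $\chi_n(x)\in\pi\Z$ and $1\le\tau\le C$. By \eqref{theta} and the strict concavity of $\arctan$,
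\[
0<2\arctan(\lambda/\tau)-(\vartheta_\lambda(\tau)-\tau)<\pi.
\]
In both cases Theorem \ref{T3} shows that $M_n(x)/W(x)$ stays away from $\cos\chi_n(x)=\pm1$.

Now let $l=2$ and $W\equiv1$, and put $\alpha=\omega(\infty,E_2)=1-\omega(\infty,E_1)$. By Lemma \ref{inv}, $g(c_{1,n})$ is comparable to the distance $\langle n\alpha\rangle$ from $n\alpha$ to $\Z$. If $\alpha$ is rational, then $c_{1,n}$ is periodic and the condition holds. If $\alpha$ is irrational, then $0<n\langle n\alpha\rangle<1$ infinitely often by Dirichlet's theorem, and the condition fails.

For irrational $\alpha$ we can also choose degrees such that $c_{1,n}$ tends to an endpoint $a$ while $ng(c_{1,n})\to\infty$. Then $M_n(a)=\cos\chi_n(a)+o(1)$, with $\chi_n(a)\in\pi\Z$ and $\beta(a,c_{1,n})\to\pm\pi$. The conjecture of \cite{Peh} omits the term $\beta$, and so predicts the opposite sign for $M_n(a)$. Its error at $a$ tends to $2$.
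\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} G. Alpan and M. Zinchenko, \emph{A four-way Szeg\H{o} theorem for $L^p$ extremal polynomials on subsets of $\R$}, arXiv:2608.17321.

\bibitem{BE} B. Buchecker and B. Eichinger, \emph{Scaling limits of Chebyshev polynomials at a hard edge}, arXiv:2611.16580.

\bibitem{CSYZ} J. S. Christiansen, B. Simon, P. Yuditskii and M. Zinchenko, \emph{Asymptotics of Chebyshev polynomials, II. DCT subsets of $\R$}, Duke Math. J. 168 (2019), 325--349.

\bibitem{CSZ} J. S. Christiansen, B. Simon and M. Zinchenko, \emph{Asymptotics of Chebyshev polynomials, I. Subsets of $\R$}, Invent. Math. 208 (2017), 217--245.

\bibitem{CSZw} J. S. Christiansen, B. Simon and M. Zinchenko, \emph{Bounds for weighted Chebyshev and residual polynomials on subsets of $\R$}, arXiv:2502.11424.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

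\bibitem{Kr} A. Kro\'o, \emph{A note on strong asymptotics of weighted Chebyshev polynomials}, 2014 (cited from memory).

\bibitem{KP} A. Kro\'o and F. Peherstorfer, \emph{Asymptotic representation of weighted $L_\infty$- and $L_1$-minimal polynomials}, Math. Proc. Cambridge Philos. Soc. 144 (2008), 241--254.

\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, \emph{A characterization of the spectrum of Hill's operator}, Mat. Sb. 97 (1975), 540--606.

\bibitem{Peh} F. Peherstorfer, \emph{Asymptotic representation of minimal polynomials on several intervals}, arXiv:1001.0491.

\bibitem{Wid} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. 3 (1969), 127--232.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
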